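\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Cheeger Constants and Bisections]{Cheeger Constants and Bisections of Riemannian Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the round metric maximizes the Cheeger constant $h$ among Riemannian two-spheres of area $A$, that is, whether $h^2A\le4\pi$. We prove that $h^2A\le\frac98\cdot4\pi$ for every metric. We prove the sharp inequality, in a stronger form for area-bisecting curves and with a quantitative remainder, for every metric whose conformal factor is close to a constant in $L^2$. Neither result assumes anything about curvature.
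\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article concerns how cheaply a Riemannian sphere can be cut in two. Let $g$ be a smooth metric of area $A$ on $\Sph^2$. Its \emph{Cheeger constant} and its \emph{bisection length} are
\begin{equation}
\label{Edef}
h(g):=\inf_D\frac{|\partial D|}{\min\{|D|,A-|D|\}},
\qquad
b(g):=\inf_{|D|=A/2}|\partial D|,
\end{equation}
where $D$ ranges over open sets with piecewise smooth boundary and $0<|D|<A$. Thus $h\le2b/A$. A round sphere has $h^2A=4\pi$ and $b^2=\pi A$.

Hersch \cite{Hersch} proved that round spheres maximize the first eigenvalue of the Laplacian for given area. The $L^1$ counterpart of his theorem would be the inequality
\begin{equation}
\label{Econj}
h(g)^2A\le4\pi .
\end{equation}
We do not prove \eqref{Econj} for all metrics. We prove it up to a factor $9/8$ in general, and with the sharp constant in an $L^2$ neighborhood of the round metric.

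\begin{theorem}
\label{Tglobal}
Every Riemannian two-sphere satisfies
\[
h(g)^2A\le\frac{9\pi}{2}.
\]
In particular, its Cheeger constant is less than $1.061$ times that of the round sphere of the same area.
\end{theorem}

Papasoglu \cite{Papasoglu} bounded $h^2A$ by a direct geometric argument, and Balacheff-Sabourau \cite{BS} obtained bounds in every genus. The best published estimate we know of is $h^2A\le32\pi$, which results from combining Hersch's theorem with Cheeger's inequality \cite{Cheeger} (see \cite[Section 4]{BS}). For related results on cutting spheres with short curves, we refer to Liokumovich \cite{Liokumovich}.

To state the second result, scale $g$ so that $A=4\pi$. By uniformization, $g$ is isometric to $\rho^2g_0$, where $g_0$ is the unit round metric and $\rho>0$. Writing $\av{\cdot}$ for the average with respect to $g_0$, we have $\av{\rho^2}=1$. We define the \emph{conformal variance} of $g$ by
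\begin{equation}
\label{Evar}
\Vcal(g):=\inf\big(1-\av{\rho}^2\big),
\end{equation}
where the infimum is over all such conformal factors. It is attained (Lemma \ref{Lcenter}), so it vanishes exactly for round metrics. Note also that $\Vcal(g)\le\av{(\rho-1)^2}$.

\begin{theorem}
\label{Tlocal}
There is an absolute constant $\varepsilon>0$ such that every Riemannian two-sphere with $\Vcal(g)\le\varepsilon$ satisfies
\[
b(g)\le\Big(1-\frac{\Vcal(g)}{32}\Big)\sqrt{\pi A}.
\]
In particular, \eqref{Econj} holds for these metrics, with equality if and only if $g$ is round.
\end{theorem}

The hypothesis of Theorem \ref{Tlocal} controls neither the curvature nor the diameter. For example, it allows any number of arbitrarily long thin protrusions, provided their total area is small.

Both proofs average over a family of curves in the conformal round metric, as in the proof of Pu's inequality \cite{Pu}. The mean length of a great circle is $2\pi\av{\rho}\le2\pi$, but great circles need not bisect the area of $g$. For Theorem \ref{Tglobal}, we center the area measure as Hersch did and cut along a random great circle. This device was used for planar separators by Miller-Thurston \cite{MT} and Spielman-Teng \cite{ST}. The additional point here is that a large average imbalance forces the great circles to be short.

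This estimate cannot be sharp, because the imbalance is of first order in $\rho-1$ while the gain in length is of second order. For Theorem \ref{Tlocal}, we use instead the lunes which bisect the area exactly. Sampling a side of such a lune according to area leads to a rotation-invariant integral over pairs of points, whose spectrum can be computed. A truncation which respects the pairing of the two sides then removes the need for pointwise control of $\rho$.

In Theorem \ref{Tgenus}, we extend Theorem \ref{Tglobal} to surfaces of higher genus.

\subsection*{Notation and Conventions}

We regard $\Sph^2$ as the unit sphere in $\R^3$. On any homogeneous space of $SO(3)$, the symbols $\av{\cdot}$ and $\|\cdot\|_q$ refer to the invariant probability measure. We write $u_n$ for the component of $u\in L^2(\Sph^2)$ in the spherical harmonics of degree $n$.

Let $P_n$ be the Legendre polynomials and put $c_j=4^{-j}\binom{2j}{j}$. The sequence $c_j$ decreases and begins $1,\frac12,\frac38$. We will use the classical formulas
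\begin{equation}
\label{Eleg}
P_n(\cos s)=\sum_{j=0}^nc_jc_{n-j}\cos\big((n-2j)s\big),
\qquad
\int_0^1P_{2j+1}(t)\,dt=\frac{(-1)^jc_j}{2j+2}.
\end{equation}
We also use the Funk-Hecke formula \cite{Groemer}: the average of $u_n$ over the circle of radius $s$ about $x$ is $P_n(\cos s)u_n(x)$.

Finally, $Fu(\xi)$ denotes the average of $u$ over the great circle orthogonal to $\xi$, so that $\av{Fu}=\av{u}$.

\section{Proof of Theorem \ref{Tglobal}}
\label{Sglobal}

Define a symmetric operator $Q$ on functions on $\Sph^2$ by
\[
Qu(\xi):=\frac1{4\pi}\int_{\Sph^2}\Big(\sgn(x\cdot\xi)-\frac32\,x\cdot\xi\Big)u(x)\,dx .
\]

\begin{lemma}
\label{LQ}
Let $\lambda:\Sph^2\to[-1,1]$ be measurable and let $k=Q\lambda$. Then
\begin{enumerate}[label=\emph{(\roman*)}]
\item $k$ is odd and $|k|\le\frac5{12}$.
\item $\av{k^2}\le\frac1{64}$.
\item $\av{(\frac7{12}-k)^{-1}}\le\frac{15}8$.
\end{enumerate}
\end{lemma}

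\begin{proof}
The kernel of $Q$ is odd in $\xi$, and $x\cdot\xi$ is uniformly distributed on $[-1,1]$. Hence $k$ is odd and
\[
|k|\le\int_0^1\Big|1-\frac32t\Big|\,dt=\frac13+\frac1{12},
\]
which proves (i).

For (ii), the Funk-Hecke formula shows that $Q$ annihilates the harmonics of even degree and multiplies those of odd degree $n$ by $\int_0^1(1-\frac32t)P_n(t)\,dt$. This number vanishes for $n=1$. For $n=2j+1\ge3$, the term $tP_n$ integrates to zero by orthogonality, so by \eqref{Eleg} the multiplier has absolute value $c_j/(2j+2)\le\frac18$. Since $\|\lambda\|_2\le1$, (ii) follows.

For (iii), put $\gamma=\frac7{12}$. By (i) we have $\gamma^2-k^2\ge\frac16$. Since $k$ is odd, (ii) gives
\[
\av{\frac1{\gamma-k}}=\av{\frac{\gamma}{\gamma^2-k^2}}
=\frac1\gamma\av{1+\frac{k^2}{\gamma^2-k^2}}
\le\frac{12}7\Big(1+\frac6{64}\Big)=\frac{15}8 .\qedhere
\]
\end{proof}

\begin{prop}
\label{Pbalance}
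Let $f\ge0$ be integrable on $\Sph^2$, with $\av{f}=1$ and $\av{fx}=0$, and define its imbalance by
\[
\beta(\xi):=\frac1{4\pi}\int_{\Sph^2}\sgn(x\cdot\xi)f(x)\,dx .
\]
Then
\[
\big\langle\sqrt f\,\big\rangle\le\sqrt{9/8}\;\av{1-|\beta|}.
\]
\end{prop}

\begin{proof}
Because $\av{fx}=0$, we have $\beta=Qf$. Let $k=Q(\sgn\beta)$. The symmetry of $Q$ gives $\av{|\beta|}=\av{fk}$. By Lemma \ref{LQ}(i), the function $\frac7{12}-k$ is positive, so for every $s>0$ the arithmetic-geometric mean inequality gives
\[
\sqrt f\le s\Big(\frac7{12}-k\Big)f+\frac1{4s}\Big(\frac7{12}-k\Big)^{-1}.
\]
Averaging and applying Lemma \ref{LQ}(iii), we find
\[
\big\langle\sqrt f\,\big\rangle\le s\av{1-|\beta|}-\frac{5s}{12}+\frac{15}{32s}.
\]
The last two terms cancel when $s^2=9/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tglobal}]
We may assume that $A=4\pi$ and $g=\rho^2g_0$. Hersch's lemma \cite{Hersch} states that a finite nonzero measure on $\Sph^2$ without atoms has a M\"obius image whose center of mass is the origin. We may therefore also assume that $f=\rho^2$ satisfies $\av{fx}=0$.

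The great circle orthogonal to $\xi$ has length $2\pi F\rho(\xi)$, and its two sides have areas $2\pi(1\pm\beta(\xi))$. Hence
\[
h\,(1-|\beta(\xi)|)\le F\rho(\xi).
\]
Averaging over $\xi$ and using Proposition \ref{Pbalance},
\[
h\av{1-|\beta|}\le\av{\rho}\le\sqrt{9/8}\;\av{1-|\beta|}.
\]
Since $|\beta|<1$, we conclude that $h^2\le9/8$, as required.
\end{proof}

\section{Proof of Theorem \ref{Tlocal}}
\label{Slocal}

Throughout this section $A=4\pi$. We use a different conformal normalization from the one in Section \ref{Sglobal}.

\begin{lemma}
\label{Lcenter}
The infimum in \eqref{Evar} is attained, and any conformal factor which attains it satisfies $\av{\rho x}=0$.
\end{lemma}

\begin{proof}
Fix one conformal factor $\rho$. The others are $(\rho\circ\phi^{-1})|d\phi^{-1}|$, where $\phi$ is a conformal diffeomorphism of $\Sph^2$ and $|d\phi|$ is its linear stretch. By a change of variables, their averages are $\av{\rho\,|d\phi|}$. The functions $|d\phi|$ are exactly
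\[
J_v(x)=\frac{\sqrt{1-|v|^2}}{1+v\cdot x},\qquad v\in\R^3,\quad|v|<1 .
\]
Since $\rho$ is bounded and $\av{J_v}\to0$ as $|v|\to1$, the positive function $v\mapsto\av{\rho J_v}$ has a maximum. If $\rho$ is itself optimal, then $v=0$ is a maximum point, and the gradient there is $-\av{\rho x}$.
\end{proof}

Let $\Mcal$ be the space of orthonormal pairs $(p,e)$ in $\R^3$. We identify $(p,e)$ with the \emph{meridian}
\[
x(s)=\cos s\;p+\sin s\;e,\qquad0\le s\le\pi .
\]
To a function $u$ on $\Sph^2$ we associate two functions on $\Mcal$:
\[
Lu(p,e):=\frac1\pi\int_0^\pi u(x(s))\,ds,
\qquad
Mu(p,e):=\frac12\int_0^\pi u(x(s))\sin s\,ds .
\]
Both operators preserve constants, positivity and averages. In the metric $\rho^2g_0$, a meridian has length $\pi L\rho$. As $e$ turns about $p$ through an angle $d\theta$, the meridian sweeps out the area $2M(\rho^2)\,d\theta$.

\begin{lemma}
\label{Llune}
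Let $g=\rho^2g_0$ and suppose that $b(g)\ge2\pi(1-\eta)$. Then for every odd nondecreasing function $\psi:\R\to\R$ and every continuous $W:\Sph^2\to[0,\infty)$,
\[
\av{W(p)\,\psi(L\rho-1+\eta)\,M(\rho^2)}\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $p$, and let $d\mu=M(\rho^2)\,d\theta$ on the circle of meridians from $p$ to $-p$. For each meridian $e$ there is a unique meridian $e^*$ such that the two together bisect the area of $g$. When the circle is parametrized by $\mu$, the map $e\mapsto e^*$ is the half turn. It therefore preserves $\mu$.

Put $y=L\rho-1+\eta$. The bisecting curve formed by $e$ and $e^*$ has length at least $b(g)$, so $y(e)+y(e^*)\ge0$. Because $\psi$ is odd and nondecreasing, this implies
\[
\psi(y(e))+\psi(y(e^*))\ge0 .
\]
Hence $\int\psi(y)\,d\mu\ge0$. It remains to multiply by $W(p)$ and average over $p$.
\end{proof}

\begin{lemma}
\label{Lspec}
For every smooth function $u$ on $\Sph^2$, the following hold:
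\begin{enumerate}[label=\emph{(\roman*)}]
\item $\av{Lu\,Mu}=\sum_n\kappa_n\|u_n\|_2^2$, where $\kappa_{2j}=c_j^2$ and $\kappa_{2j+1}=c_jc_{j+1}$. In particular, $\kappa_2=\frac14$ and $\kappa_n\le\frac3{16}$ for all $n\ge3$.
\item $\av{u_2(p)\,Lu}=\frac14\|u_2\|_2^2$.
\item $\|Lu\|_3+\|Mu\|_3\le C\|u\|_2$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $s$ and $t$ and a random meridian, $(x(s),x(t))$ is a uniformly distributed pair of points at distance $|s-t|$. The Funk-Hecke formula therefore gives, for smooth $u$ and $v$,
\begin{equation}
\label{Epair}
\av{u(x(s))\,v(x(t))}=\sum_nP_n(\cos(s-t))\av{u_nv_n}.
\end{equation}
For an integer $m$, direct integration shows that
\[
\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi\cos\big(m(s-t)\big)\sin t\,ds\,dt=
\begin{cases}
1&m=0,\\
\frac12&|m|=1,\\
0&|m|\ge2 .
\end{cases}
\]
Taking $v=u$ in \eqref{Epair} and expanding $P_n$ by \eqref{Eleg} proves (i).

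For (ii), take $v=u_2$ and $t=0$ in \eqref{Epair}, and use that the mean of $P_2(\cos s)$ over $[0,\pi]$ is $c_1^2=\frac14$.

For (iii), the meridian $(p,e)$ is half of the great circle orthogonal to $p\times e$, so
\[
|Lu|+|Mu|\le(2+\pi)\,(F|u|)(p\times e).
\]
The operator $F$ multiplies harmonics of degree $n$ by $P_n(0)=O((n+1)^{-1/2})$. It is thus bounded from $L^2(\Sph^2)$ to $H^{1/2}(\Sph^2)$, which embeds in $L^4(\Sph^2)$ by Sobolev's inequality. Since $p\times e$ is uniformly distributed, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlocal}]
Choose $\rho$ as in Lemma \ref{Lcenter} and write
\[
V=\Vcal(g),\qquad a=\av{\rho}=\sqrt{1-V},\qquad u=\rho-a .
\]
Then $u_0=u_1=0$ and $\|u\|_2^2=V$. If $V=0$, the metric is round and there is nothing to prove. Suppose that $V>0$ and, for a contradiction, that
\[
b(g)\ge2\pi(1-\eta),\qquad\eta:=V/32 .
\]
All constants implicit in the $O$ notation below are absolute.

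We apply Lemma \ref{Llune} with
\[
W=1-u_2,\qquad\psi(y)=\max\{-\tau,\min\{y,\tau\}\},\qquad\tau=\tfrac1{32}.
\]
The harmonics of degree two form a finite-dimensional space, so $W=1+O(\sqrt V)$ uniformly. In particular $W>0$ when $V$ is small. Put
\[
y=L\rho-1+\eta=Lu+c,\qquad c=a-1+\eta=\eta-\tfrac12V+O(V^2).
\]
Since $M(\rho^2)=a^2+2a\,Mu+M(u^2)$, the lemma states that
\begin{equation}
\label{Ethree}
0\le a^2\av{W\psi(y)}+2a\av{W\psi(y)\,Mu}+\av{W\psi(y)\,M(u^2)} .
\end{equation}

We estimate the three terms in turn. By Lemma \ref{Lspec}(iii), both $\|y\|_3$ and $\|Mu\|_3$ are $O(\sqrt V)$. Moreover, $\psi(y)-y$ vanishes for $|y|\le\tau$ and is at most $|y|$ in absolute value, so
\begin{equation}
\label{Etrunc}
|\psi(y)-y|\le\min\big\{y^2/\tau,\ |y|^3/\tau^2\big\}.
\end{equation}

For the first term, $\av{Lu}=\av{u_2}=0$, so Lemma \ref{Lspec}(ii) gives $\av{Wy}=c-\frac14\|u_2\|_2^2$. By the cubic bound in \eqref{Etrunc},
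\begin{equation}
\label{Eone}
a^2\av{W\psi(y)}=\eta-\tfrac12V-\tfrac14\|u_2\|_2^2+O(V^{3/2}).
\end{equation}

For the second term, the quadratic bound in \eqref{Etrunc} and H\"older's inequality allow us to replace $\psi(y)$ by $y$ with an error $O(V^{3/2})$. Replacing $aW$ by $1$ makes an error of the same order. Since $\av{Mu}=0$, Lemma \ref{Lspec}(i) then gives
\begin{equation}
\label{Etwo}
2a\av{W\psi(y)\,Mu}=2\sum_{n\ge2}\kappa_n\|u_n\|_2^2+O(V^{3/2}).
\end{equation}

For the third term, $M(u^2)$ is nonnegative and has average $V$, and $\psi\le\tau$. Hence
\begin{equation}
\label{Elast}
\av{W\psi(y)\,M(u^2)}\le\tau V+O(V^{3/2}).
\end{equation}

Now $2\kappa_2-\frac14=\frac14$, and $2\kappa_n\le\frac38$ for $n\ge3$. Substituting \eqref{Eone}, \eqref{Etwo} and \eqref{Elast} into \eqref{Ethree}, we obtain
\[
0\le\Big(\frac1{32}-\frac12+\frac38+\frac1{32}\Big)V+O(V^{3/2})=-\frac V{16}+O(V^{3/2}).
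\]
This is impossible when $0<V\le\varepsilon$ for a sufficiently small absolute constant $\varepsilon$, which proves the bound on $b(g)$. The statement about \eqref{Econj} follows from $h\le2b/A$.
\end{proof}

\begin{remark}
The truncation $\psi$ is what permits an $L^2$ hypothesis. Without it, the last term of \eqref{Ethree} is cubic in $u$, and we would need more than $\|u\|_2$ to estimate it. The weight $W$ is needed only for the harmonics of degree two, where $2\kappa_2$ exactly cancels the gain $\frac12$ in average length.
\end{remark}

\section{Higher Genus}
\label{Sgenus}

Proposition \ref{Pbalance} requires no regularity of $f$, so it also applies to branched covers. We pass to higher genus in the way that Yang-Yau \cite{YY} extended Hersch's theorem.

\begin{theorem}
\label{Tgenus}
Let $\Sigma$ be a closed, connected, oriented Riemannian surface of area $A$ which admits a nonconstant holomorphic map of degree $d$ to $\Sph^2$. Then its Cheeger constant satisfies
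\[
h^2A\le\frac{9\pi}2\,d .
\]
In particular, $h^2A\le\frac{9\pi}2\lfloor\frac{G+3}2\rfloor$ if $\Sigma$ has genus $G$.
\end{theorem}

\begin{proof}
Scale so that $A=4\pi$, and let $\Phi:\Sigma\to\Sph^2$ be the given map. At a regular value of $\Phi$, let $\rho_1,\dots,\rho_d$ be the linear stretches of its local inverses. The image of the area measure of $\Sigma$ has density $f=\sum_i\rho_i^2$, and $\av{f}=1$. By Hersch's lemma, we may compose $\Phi$ with a M\"obius transformation so that $\av{fx}=0$.

Almost every great circle avoids the branch values. The preimage of such a circle, orthogonal to $\xi$, has length $2\pi F(\sum_i\rho_i)(\xi)$ and divides $\Sigma$ into parts of areas $2\pi(1\pm\beta(\xi))$. Averaging over $\xi$, and then using the Cauchy-Schwarz inequality and Proposition \ref{Pbalance}, we get
\[
h\av{1-|\beta|}\le\Big\langle\sum_i\rho_i\Big\rangle\le\sqrt d\,\big\langle\sqrt f\,\big\rangle\le\sqrt{9d/8}\;\av{1-|\beta|}.
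\]
This proves the first statement. The second follows because every closed Riemann surface of genus $G$ has a nonconstant meromorphic function of degree at most $\lfloor\frac{G+3}2\rfloor$ \cite{Meis}.
\end{proof}

\end{document}
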